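\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\widetilde M}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathbf m}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Stable diffusions and the Liouville measure]{Stable diffusions and the Liouville measure:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected negatively curved manifold, $\ov X$ its geodesic spray and $\Delta^s$ the Laplacian along the weak stable leaves of the geodesic flow. Ledrappier and Shu proved that the stationary probability measure of $\Delta^s+\rho\ov X$ tends to the normalized Liouville measure as $\rho\to-\infty$. We give a short proof of their theorem, based on the Hahn--Banach theorem and an integration by parts on a single leaf. It uses no stochastic flows, measure-theoretic entropy, Pesin theory or Yomdin theory.
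\end{abstract}

\maketitle

\section{Statement of the result}

Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold whose sectional curvature is negative. Write $M=\M/G$, where $\M$ is the universal cover and $G=\pi_1(M)$. On the unit tangent bundle $SM$ we have the geodesic flow $\Phi_t$, its generator $\ov X$ and the normalized Liouville measure $\mm_L$. This note concerns the stability of $\mm_L$ under a noise that acts only along stable leaves.

A unit vector tangent to $\M$ is determined by its foot point $x$ and by the point $\xi$ of the geometric boundary $\partial\M$ at which it aims. Thus $S\M=\M\times\partial\M$, and $SM$ is the quotient of this product by $G$. The sets $\M\times\{\xi\}$ project onto the leaves of the \emph{(weak) stable foliation}. We give them the metric of $\M$, and write $\nabla^s$ and $\Delta^s$ for the resulting leafwise gradient and Laplacian. For real $\rho$, put
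\[
\LL_\rho=\Delta^s+\rho\ov X .
\]
This operator maps $C^\infty(SM)$ into $C(SM)$. We abbreviate $\int f\,d\mm$ to $\mm(f)$, and call a probability measure $\mm$ on $SM$ \emph{$\LL_\rho$-harmonic} when $\mm(\LL_\rho u)=0$ for all $u\in C^\infty(SM)$. These are the stationary measures of the leafwise diffusion generated by $\LL_\rho$.

Let $V=\lim_{r\to\infty}\frac1r\log\Vol(B(x,r))$ be the volume entropy, where $B(x,r)$ is a ball in $\M$. By the work of Garnett (\cite{Ga}) and Hamenst\"adt (\cite{Ha}), for each $\rho<V$ there is exactly one $\LL_\rho$-harmonic measure. We denote it by $\mm_\rho$. The family contains the usual harmonic measure $\mm_0$, and its limit as $\rho\to V$ is the Burger--Roblin measure (\cite{LS19}). The limit at the other end was found by Ledrappier and Shu.

\begin{theo}[\cite{LS20}]\label{main}
For every closed connected $C^\infty$ Riemannian manifold of negative sectional curvature, $\mm_\rho\to\mm_L$ in the weak* topology as $\rho\to-\infty$.
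\end{theo}

For $\rho<0$ we have $|\rho|^{-1}\LL_\rho=-\ov X+|\rho|^{-1}\Delta^s$, so this is a zero-noise limit for the reversed geodesic flow. Kifer (\cite{Ki74}) identified such limits for hyperbolic systems when the transition probabilities have densities, which is not the case here. The proof in \cite{LS20} follows the entropy method of Cowieson and Young (\cite{CY}). It realizes the diffusion by a stochastic flow on a frame bundle, bounds a relative entropy of that flow from below using Lyapunov charts, and passes to the limit using Yomdin's estimates. The limit measure then satisfies Pesin's formula, which characterizes $\mm_L$ (\cite{BR}).

As noted in \cite[Remark 2.2]{LS20}, it would be enough to know that the limit measures are absolutely continuous along the stable leaves. The obstacle is that the Harnack estimates for the leafwise densities of $\mm_\rho$ degenerate. We prove this absolute continuity without estimating those densities. Let $\MM_K$ be the closure of the set of probability measures that are carried by one fixed leaf and have a density whose logarithm is $K$-Lipschitz (see Section 3). We show that, for a constant $K$ depending only on $(M,g)$,
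\begin{equation}\label{key}
\mm_\rho(f)\;\le\;\max_{\nu\in\MM_K}\nu(f)+\frac{K^2}{4|\rho|}
\end{equation}
whenever $\rho<0$, $|f|\le1$ and $|\nabla^sf|\le1$. To do so, we transport a density by the reversed geodesic flow while creating mass at rate $f$, and we estimate the exponential growth rate of its total mass in two ways. By bounded distortion the normalized density stays in $\MM_K$, so the rate is at most the maximum in (\ref{key}). Testing against the exponential of a function given by duality shows that the rate is at least $\mm_\rho(f)-K^2/(4|\rho|)$. Inequality (\ref{key}) puts every limit measure in $\MM_K$, and Hopf's argument finishes the proof.

The ingredients are classical. Transporting leaf volume with bounded distortion is the construction of Pesin and Sinai (\cite{PS}), and versions weighted by a potential are used to build Gibbs measures (see Parmenter and Pollicott \cite{PP}). The use of the Hahn--Banach theorem on foliations goes back to Sullivan (\cite{Su}); see Candel (\cite{Ca}) for harmonic measures. Exponential test functions come from the Donsker--Varadhan formula for the principal eigenvalue (\cite{DV}). The argument is closest in spirit to that of Kifer (\cite{Ki90}), who obtains stochastic stability for nondegenerate noise by comparing principal eigenvalues with topological pressure.

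Section 2 recalls the standard facts on the geodesic flow that we need and puts the uniqueness of $\mm_\rho$ in dual form. Section 3 deduces Theorem \ref{main} from (\ref{key}), and Section 4 proves (\ref{key}).

\section{Geodesic flow and harmonic measure}

Fix $o\in\M$, $\xi_0\in\partial\M$, and $a>0$ such that the curvature is at most $-a^2$. We write $dx$ for the volume element of $\M$. Let $X$ be the unit vector field on $\M$ that points to $\xi_0$, and let $\phi_t$ be its flow, so that $\Phi_t(x,\xi_0)=(\phi_tx,\xi_0)$.

\begin{prop}[\cite{HI,Sh}]\label{geometry}
The field $X$ is smooth and has the following properties.
\begin{itemize}
\item[i)] If $t\ge0$ and $w\perp X$, then $D\phi_tw\perp X$ and $|D\phi_tw|\le e^{-at}|w|$. Since $\phi_t$ preserves $X$, it follows that $\|D\phi_t\|\le1$.
\item[ii)] There is $\beta=\beta(M,g)$ such that $|\Div X|\le\beta$ and $|\nabla\Div X|\le\beta$ on $\M$.
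\end{itemize}
\end{prop}

Item i) is the comparison estimate for stable Jacobi fields. Smoothness and ii) come from the stable manifold theorem: the graph of $X$ is a stable leaf, the local stable leaves are smooth and vary continuously in the $C^\infty$ topology, and $SM$ is compact.

We also need Anosov's theorems on ergodicity and on the absolute continuity of the strong unstable foliation, to which the weak stable leaves are transversal.

\begin{prop}[\cite{An}; see also \cite{Br}]\label{anosov}
The measure $\mm_L$ is ergodic for the geodesic flow. If a Borel set $N\subset SM$ is a union of strong unstable leaves and $\mm_L(N)=0$, then the lift of $N$ to $S\M$ meets every leaf $\M\times\{\xi\}$ in a set of zero volume.
\end{prop}

About $\mm_\rho$ we use only its definition as the unique $\LL_\rho$-harmonic measure. By duality, this has the following consequence.

\begin{lem}\label{duality}
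Let $\rho<0$, $f\in C(SM)$ and $c<\mm_\rho(f)$. There is $u\in C^\infty(SM)$ such that
\begin{equation}\label{subsolution}
f-\ov Xu+\frac1{|\rho|}\Delta^su>c\quad\text{everywhere on }SM.
\end{equation}
\end{lem}

\begin{proof}
Otherwise the affine subspace $E=\{f-c+|\rho|^{-1}\LL_\rho u:\ u\in C^\infty(SM)\}$ of $C(SM)$ misses the open convex cone of strictly positive functions. The Hahn--Banach theorem then gives a nonzero signed measure $\mu$ which is nonnegative on this cone and nonpositive on $E$. So $\mu$ is a positive measure, and we normalize it to have mass one. Being bounded above on $E$, it vanishes on the linear space $\LL_\rho C^\infty(SM)$. Hence $\mu=\mm_\rho$ by uniqueness. Taking $u=0$ gives $\mm_\rho(f)\le c$, a contradiction.
\end{proof}

The function $u$ depends on $\rho$, $f$ and $c$. We shall need no control of this dependence.

\section{Measures with log-Lipschitz densities}

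Let $p:\M\to SM$ send $x$ to the class of $(x,\xi_0)$. For a function $h$ on $SM$, we denote $h\circ p$ again by $h$. The operators $\nabla^s$, $\Delta^s$, $\ov X$ then become $\nabla$, $\Delta$, $X$. If $h\in C^\infty(SM)$, the functions $h$, $|\nabla h|$ and $\Delta h$ are bounded on $\M$, because $SM$ is compact.

For $K>0$, let $\DD_K$ be the set of positive integrable $C^1$ functions $k$ on $\M$ such that
\[
|\nabla k|\le Kk .
\]
Each $k\in\DD_K$ defines a probability measure $\nu_k$ on $SM$ by
\[
\nu_k(h)=\frac{\int_{\M}hk\,dx}{\int_{\M}k\,dx},\qquad h\in C(SM).
\]
Let $\MM_K$ be the weak* closure of $\{\nu_k:\ k\in\DD_K\}$. It is compact, and it is convex since $\DD_K$ is a convex cone. The theorem rests on two properties of this set.

\begin{prop}\label{hopf}
For any $K>0$, a measure in $\MM_K$ that is invariant under the geodesic flow is equal to $\mm_L$.
\end{prop}

\begin{prop}\label{estimate}
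Let $K=V+1+(1+\beta)(2+1/a)$. Then $\MM_K$ is nonempty, and (\ref{key}) holds for all $\rho<0$ and all $f\in C^\infty(SM)$ with $|f|\le1$ and $|\nabla^sf|\le1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness, it suffices to show that every limit point $\mm$ of $\mm_\rho$, as $\rho\to-\infty$, equals $\mm_L$. For smooth $f$ we have
\[
\mm_\rho(\ov Xf)=-\rho^{-1}\mm_\rho(\Delta^sf)\longrightarrow0,
\]
so $\mm(\ov Xf)=0$. Applying this to $f\circ\Phi_t$ shows that $\mm$ is invariant under the geodesic flow.

Let $K$ be as in Proposition \ref{estimate}. Passing to the limit in (\ref{key}) gives
\[
\mm(f)\le\max_{\nu\in\MM_K}\nu(f).
\]
This inequality extends to all smooth $f$ by scaling, and to all continuous $f$ by density. So no continuous function separates $\mm$ from the compact convex set $\MM_K$, and therefore $\mm\in\MM_K$. By Proposition \ref{hopf}, $\mm=\mm_L$.
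\end{proof}

\subsection{Proof of Proposition \ref{hopf}}
The argument is standard (cf.\ \cite{PS}). We first check that any $\mm\in\MM_K$ is absolutely continuous along the stable leaves. Write $\mm=\lim\nu_{k_n}$, where $k_n\in\DD_K$ and $\int k_n\,dx=1$. The $G$-invariant lift of $\nu_{k_n}$ to $\M\times\partial\M$ is
\[
\wt\nu_n=\sum_{\gamma\in G}k_n(\gamma^{-1}x)\,dx\otimes\delta_{\gamma\xi_0}.
\]
Consider the measure $\tau_n=\sum_{\gamma\in G}k_n(\gamma^{-1}o)\,\delta_{\gamma\xi_0}$ on $\partial\M$. Since $\log k_n$ is $K$-Lipschitz,
\[
e^{-Kd(o,x)}\,dx\otimes\tau_n\;\le\;\wt\nu_n\;\le\;e^{Kd(o,x)}\,dx\otimes\tau_n .
\]
If $B$ is a ball about $o$ that embeds in $M$, then $\wt\nu_n(B\times\partial\M)\le1$. So the left inequality bounds the masses of the $\tau_n$ uniformly, and a subsequence of $\tau_n$ converges to a finite measure $\tau$. Testing the right inequality on nonnegative continuous functions of compact support, we find that the lift $\wt\mm$ of $\mm$ satisfies
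\begin{equation}\label{ac}
\wt\mm\le e^{Kd(o,x)}\,dx\otimes\tau .
\end{equation}

Now we apply Hopf's argument. Given $f\in C(SM)$, let $N$ be the Borel set of those $v\in SM$ for which $\frac1T\int_0^Tf(\Phi_{-t}v)\,dt$ does not tend to $\mm_L(f)$ as $T\to+\infty$. It is a union of strong unstable leaves because $f$ is uniformly continuous, and $\mm_L(N)=0$ by ergodicity. Proposition \ref{anosov}, (\ref{ac}) and Fubini's theorem give $\mm(N)=0$. If $\mm$ is invariant, bounded convergence then yields
\[
\mm(f)=\lim_{T\to+\infty}\int_{SM}\frac1T\int_0^Tf(\Phi_{-t}v)\,dt\,d\mm(v)=\mm_L(f).
\]
Hence $\mm=\mm_L$. \qed

\section{The proof of Proposition \ref{estimate}}

Let $K$ and $f$ be as in Proposition \ref{estimate}. All integrals in $dx$ or $dy$ below are over $\M$. For $t\ge0$, define
\[
k_0(x)=e^{-(V+1)\sqrt{1+d(o,x)^2}},\qquad
k_t(x)=k_0(\phi_tx)\,\exp\int_0^t(f+\Div X)(\phi_sx)\,ds .
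\]
The function $k_0$ is smooth, satisfies $|\nabla\log k_0|\le V+1$, and is integrable by the definition of $V$.

\begin{lem}\label{transport}
We have $k_t\in\DD_K$ for all $t\ge0$. Moreover, for $h\in C^\infty(SM)$,
\begin{equation}\label{derivative}
\frac{d}{dt}\int hk_t\,dx=\int(fh-Xh)\,k_t\,dx .
\end{equation}
\end{lem}

\begin{proof}
The Jacobian of $\phi_t$ at $x$ is $\exp\int_0^t\Div X(\phi_sx)\,ds$. The substitution $y=\phi_tx$ therefore gives
\[
\int hk_t\,dx=\int h(\phi_{-t}y)\,\exp\Big(\int_0^tf(\phi_{-s}y)\,ds\Big)\,k_0(y)\,dy .
\]
The case $h=1$ shows that $k_t$ is integrable. As $f$, $h$ and $Xh$ are bounded, we may differentiate under the integral sign, and this gives (\ref{derivative}).

It remains to bound $\nabla\log k_t$. Put $F=f+\Div X$ and $A_t=\int_0^tF\circ\phi_s\,ds$. By Proposition \ref{geometry} ii), both $|F|$ and $|\nabla F|$ are at most $1+\beta$. In the flow direction,
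\[
|XA_t|=|F\circ\phi_t-F|\le2(1+\beta).
\]
For a unit vector $w\perp X$, Proposition \ref{geometry} i) gives
\[
|dA_t(w)|\le(1+\beta)\int_0^te^{-as}\,ds\le\frac{1+\beta}{a}.
\]
Finally, $|\nabla(\log k_0\circ\phi_t)|\le V+1$ because $\|D\phi_t\|\le1$. Since $\log k_t=\log k_0\circ\phi_t+A_t$, adding the three bounds gives $|\nabla\log k_t|\le K$.
\end{proof}

The next lemma controls the Laplacian term in (\ref{subsolution}). The point is that its constant does not depend on $u$.

\begin{lem}\label{square}
For all $k\in\DD_K$ and $u\in C^\infty(SM)$,
\[
\int(\Delta u)\,e^uk\,dx\le\frac{K^2}{4}\int e^uk\,dx .
\]
\end{lem}

\begin{proof}
The vector field $Y=e^uk\,\nabla u$ on $\M$ satisfies
\[
\Div Y=\big(\Delta u+|\nabla u|^2+\langle\nabla u,\nabla\log k\rangle\big)\,e^uk\;\ge\;\Big(\Delta u-\frac{K^2}{4}\Big)\,e^uk,
\]
since $r^2-Kr\ge-K^2/4$ for all real $r$. So it suffices to see that $\int\Div Y\,dx=0$. Both $|Y|$ and $|\Div Y|$ are bounded by a multiple of $k$, hence integrable. Take smooth compactly supported functions $0\le\chi_R\le1$, equal to $1$ on $B(o,R)$, with $|\nabla\chi_R|\le1/R$. Then
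\[
\int\Div Y\,dx=\lim_{R\to\infty}\int\chi_R\Div Y\,dx=-\lim_{R\to\infty}\int\langle\nabla\chi_R,Y\rangle\,dx=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
By Lemma \ref{transport}, the set $\MM_K$ contains $\nu_{k_t}$ for all $t\ge0$. Put $\sigma=\max_{\nu\in\MM_K}\nu(f)$. Formula (\ref{derivative}) with $h=1$ gives
\begin{equation}\label{upper}
\frac{d}{dt}\log\int k_t\,dx=\nu_{k_t}(f)\le\sigma .
\end{equation}

Let $\rho<0$ and $c<\mm_\rho(f)$, and take $u$ from Lemma \ref{duality}. We apply (\ref{derivative}) with $h=e^u$, then (\ref{subsolution}), then Lemma \ref{square}:
\[
\frac{d}{dt}\int e^uk_t\,dx=\int(f-Xu)\,e^uk_t\,dx
\ge\int\Big(c-\frac{\Delta u}{|\rho|}\Big)e^uk_t\,dx
\ge\Big(c-\frac{K^2}{4|\rho|}\Big)\int e^uk_t\,dx .
\]
Dividing by $\int e^uk_t\,dx$ and subtracting (\ref{upper}), we obtain
\[
\frac{d}{dt}\log\nu_{k_t}(e^u)\;\ge\;c-\frac{K^2}{4|\rho|}-\sigma\qquad\text{for all }t\ge0 .
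\]
But $\log\nu_{k_t}(e^u)\le\max_{SM}u$ for all $t\ge0$, so the constant on the right cannot be positive. Thus $c\le\sigma+K^2/(4|\rho|)$. Letting $c$ increase to $\mm_\rho(f)$ proves (\ref{key}).
\end{proof}

\end{document}
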